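\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\def\R{\mathbb R}
\def\Sph{\mathbb S^{N-1}}
\def\ep{\varepsilon}
\def\LL{\mathcal L}
\def\one{\mathbf 1}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{Tilting a single front: a short proof of uniform spreading\\ in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Alfaro and Giletti showed that, for periodic reaction-diffusion equations of
monostable or ignition type, planar-like data spread uniformly with respect to
the direction, and that the minimal speed of pulsating fronts is continuous in
the direction. We give a short proof of both results, under the same
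assumptions. It compares the solutions in nearby directions with those in one
fixed direction over a bounded time interval, and then iterates. The two types
of nonlinearity are treated together. The proof also shows that the minimal
speed is Lipschitz continuous.
\end{abstract}

\section{Introduction}

This note is about the equation
\begin{equation}\label{eq}
\partial_t u=\LL u+f(x,u),\qquad
\LL u:=\operatorname{div}(A(x)\nabla u)+q(x)\cdot\nabla u,\qquad x\in\R^N,
\end{equation}
with spatially periodic coefficients and a monostable (not necessarily KPP) or
ignition nonlinearity. A solution that is initially supported in a half-space
with outer normal $n$ invades at the minimal speed $c^*(n)$ of pulsating
fronts. Alfaro and Giletti \cite{AG} proved that this invasion is uniform in
$n\in\Sph$ and that $c^*$ is continuous. Our aim is to deduce both facts from
the theory in a fixed direction, using only the maximum principle and the
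Harnack inequality.

\subsection{Main assumptions}

We keep the framework of \cite{AG}. \emph{Periodic} means invariant under the
lattice $\Lambda=L_1\mathbb Z\times\dots\times L_N\mathbb Z$. We write $d$ for
the diameter of a cell, so every point of $\R^N$ is within distance $d$ of
$\Lambda$.

The matrix field $A$ is periodic, $C^3$, symmetric and uniformly elliptic. The
vector field $q$ is periodic, $C^{1,\beta}$ for some $\beta>0$, divergence free
and of mean zero. The function $f$ is periodic in $x$, is nonnegative on
$\R^N\times[0,1]$, vanishes for $u=0$ and $u=1$, and is nonincreasing in $u$ on
$(1-\rho,1]$ for some $\rho\in(0,1)$. One of the next two conditions is in force
throughout.

\begin{assumption}[Monostable nonlinearity]
The function $f$ is $C^{1,\beta}$ in $(x,u)$ and $C^2$ in $u$, and
$\max_x f(x,u)>0$ for each $u\in(0,1)$. In this case we put $\theta:=0$.
\end{assumption}

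\begin{assumption}[Ignition nonlinearity]
The function $f$ is locally Lipschitz continuous. For some $\theta\in(0,1)$, it
vanishes on $\R^N\times[0,\theta]$ and $\max_x f(x,u)>0$ for each
$u\in(\theta,1)$.
\end{assumption}

In the ignition case the sign of $f$ is left implicit in \cite{AG}. It is used
there, and it is a hypothesis of the existence theorem of \cite{BH}.

Let $M$ be a Lipschitz constant of $f$ in $u\in[0,1]$. For measurable
$g:\R^N\to[0,1]$, let $S_tg$ be the solution of \eqref{eq} at time $t$ with
initial datum $g$. The semigroup $S_t$ preserves order and commutes with
translations by $\Lambda$.

\subsection{Comments and related results}

Pulsating fronts and spreading in a fixed direction were studied by Xin
\cite{Xin}, Berestycki and Hamel \cite{BH} and Weinberger \cite{W}. Uniformity
in the direction was established in \cite{AG}, for use in the singular limit
problem of \cite{AG2}. That proof first obtains the continuity of ignition
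speeds and profiles, from compactness, uniqueness and a family of eigenvalue
problems. It then approximates a monostable $f$ by ignition terms, and shows by
sliding that the speeds converge uniformly. The approximating fronts give the
lower bound on solutions, and the compactness of the family of minimal
monostable fronts gives the upper bound. Spreading in the ignition case has its
own argument. None of these steps is needed below.

Rossi \cite{R} proved that $c^*$ is lower semicontinuous. Guo, Hamel and Rossi
\cite[Proposition~2.2]{GHR1} proved the continuity of speeds and profiles when
$0$ and $1$ are both weakly stable. This covers ignition terms but not
monostable ones. See \cite{Guo,DLL} for bistable equations, and \cite{SZ} for
differentiability in the direction in the ignition case, under additional
assumptions. For KPP terms, continuity comes from an eigenvalue formula for
$c^*$; see the discussion in \cite{GHR2}. For general monostable terms we know
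of no proof of continuity or of uniform spreading besides that of \cite{AG}, and
of no earlier Lipschitz bound.

Several ideas below are borrowed. Combining periodicity with the Harnack
inequality for the time derivative of a front goes back at least to \cite{BH}.
The closest precedent for our upper bound is \cite[Section~4]{AG}, where this
device bounds second derivatives of the approximating ignition profiles, so that
a profile can be inserted in the equation of a nearby direction. We use it
instead for one front of \eqref{eq} itself, and we estimate the evolution of the
tilted profile over a unit time. No second derivative of the profile then
appears, and a Lipschitz $f$ causes no difficulty. Iterating a fixed-time
estimate is in the spirit of \cite{W}. Lemma~\ref{lem:local} and
Section~\ref{s:ignition} are standard.

\section{Main results}

\subsection{Fronts and spreading in a fixed direction: known results}

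\begin{defi}[Pulsating front]
A pulsating front with direction $n\in\Sph$ and speed $c>0$ is a classical entire
solution of \eqref{eq} of the form $u(t,x)=U(x\cdot n-ct,x)$, where $0<U<1$, the
profile $U(z,x)$ is periodic in $x$, and $U(-\infty,x)=1$, $U(+\infty,x)=0$
uniformly in $x$.
\end{defi}

\begin{theo}[Existence of fronts, \cite{BH,W}]\label{th:fronts}
For each $n\in\Sph$ there is a smallest speed $c^*(n)>0$ for which a pulsating
front with direction $n$ exists. In the ignition case it is the only such speed.
Pulsating fronts are increasing in time.
\end{theo}

\begin{theo}[Spreading in one direction, \cite{W}]\label{th:W}
Let $n\in\Sph$, $\mu\in(\theta,1)$ and $c<c^*(n)$. Then
\[
\lim_{t\to+\infty}\ \inf_{y\cdot n\le ct}
S_t\big[\mu\one_{\{x\cdot n\le0\}}\big](y)=1 .
\]
\end{theo}

These two results are also the starting point of \cite{AG}. Neither says
anything about the dependence on $n$.

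\begin{rem}[On the citation]
The results of \cite{W} concern continuous data and integer times. The datum
above dominates a continuous planar-like one, and Lemma~\ref{lem:local} with
$g\equiv1$ fills in the other times. In the ignition case, \cite{W} does not
identify the spreading speed with the front speed. We therefore include the
classical proof of that case in Section~\ref{s:ignition}.
\end{rem}

\subsection{Fronts and spreading when the direction varies}

\begin{theo}[Lipschitz continuity of minimal speeds]\label{th:lip}
In both the monostable and the ignition case, $c^*$ is Lipschitz continuous on
$\Sph$.
\end{theo}

The next statement is the main theorem of \cite{AG}.

\begin{theo}[Uniform spreading]\label{th:main}
Let $f$ be of monostable or ignition type. Let $(u_{0,n})_{n\in\Sph}$ be
nonnegative measurable functions with $\sup_{n}\sup_x u_{0,n}(x)<1$. Suppose that
there are $R>0$ and $\mu>\theta$ such that, for all $n$,
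\[
u_{0,n}=0\ \text{ on }\{x\cdot n\ge R\},\qquad
u_{0,n}\ge\mu\ \text{ on }\{x\cdot n\le-R\}.
\]
Put $u_n(t,\cdot):=S_tu_{0,n}$. Then, given $\alpha,\delta>0$, there is $\tau>0$
such that, for all $t\ge\tau$ and all $n\in\Sph$,
\begin{align}
|1-u_n(t,x)|&\le\delta\quad\text{if }x\cdot n\le(c^*(n)-\alpha)t,\label{low}\\
u_n(t,x)&\le\delta\quad\text{if }x\cdot n\ge(c^*(n)+\alpha)t.\label{up}
\end{align}
\end{theo}

Section~\ref{s:tools} contains two linear estimates. In Sections~\ref{s:lower}
and~\ref{s:upper} we fix $n$ and bound the solutions in all nearby directions
$m$, from below and from above, in terms of $c^*(n)$. Both theorems follow in
Section~\ref{s:end} by compactness of the sphere. The paper \cite{AG} has two
complements, the continuity of ignition profiles and a variant for data not
bounded away from $1$. We neither use nor reprove them.

\section{Two linear estimates}\label{s:tools}

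\begin{lem}[Influence of distant data]\label{lem:local}
For each $\lambda>0$ there is $\omega=\omega(\lambda)>0$ with the following
property. Let $g,h:\R^N\to[0,1]$ be measurable, $y\in\R^N$ and $\ep\ge0$. If
$g(x)\le h(x)+\ep e^{\lambda|x-y|}$ for all $x$, then
\[
S_tg(y)\le S_th(y)+\ep e^{\lambda+\omega t}\qquad\text{for all }t\ge0 .
\]
\end{lem}

\begin{proof}
Put $E(x):=\exp\big(\lambda\sqrt{1+|x-y|^2}\big)$. The first and second
derivatives of $E$ are bounded by a multiple of $E$, so $\LL E+ME\le\omega E$
for some $\omega>0$ independent of $y$. The bounded function $v:=S_tg-S_th$
solves $\partial_tv=\LL v+b(t,x)v$ with $|b|\le M$. The function
$\ep e^{\omega t}E$ is a nonnegative supersolution of this equation and lies
above $v$ at $t=0$. By the maximum principle $v\le\ep e^{\omega t}E$. Now take
$x=y$.
\end{proof}

We recall the parabolic Harnack inequality \cite{AS,Lie}. For each $\ell\ge1$
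there is $C_\ell>1$, depending only on $\ell$, $\LL$ and $M$, such that every
nonnegative solution of $\partial_tw=\LL w+b(t,x)w$ in $\R\times\R^N$, with
$|b|\le M$, satisfies
\begin{equation}\label{harnack}
w(t',x')\le C_\ell\,w(t,x)\qquad\text{if }1\le t-t'\le\ell\text{ and }|x-x'|\le\ell .
\end{equation}

\begin{lem}[Slope of a front]\label{lem:slope}
Let $u(t,x)=U(x\cdot n-ct,x)$ be a pulsating front, and $W:=-\partial_zU\ge0$.
There is $\lambda>0$ such that
\[
W(z',x')\le e^{\lambda(1+|z'-z|)}\,W(z,x)\qquad
\text{for all }z,z'\in\R\text{ and }x,x'\in\R^N .
\]
The constant $\lambda$ depends only on \eqref{eq} and on positive lower and upper
bounds for $c$.
\end{lem}

\begin{proof}
For $s>0$, inequality \eqref{harnack} applies to $w=(u(t+s,x)-u(t,x))/s\ge0$.
Letting $s\to0$, we see that it holds for $\partial_tu(t,x)=cW(x\cdot n-ct,x)$.

Suppose first that $|z'-z|\le1$. Since $W$ is periodic in its second variable,
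we may assume that $|x'|\le d$ and $|x-(c+1+2d)n|\le d$. The times
$t:=(x\cdot n-z)/c$ and $t':=(x'\cdot n-z')/c$ then satisfy
\[
1\le t-t'\le1+\frac{2+4d}{c},\qquad\text{while}\quad|x-x'|\le c+1+4d .
\]
Hence $W(z',x')\le C_\ell W(z,x)$, with $\ell$ controlled by $c$, $1/c$ and $d$.
In general, go from $z$ to $z'$ in at most $1+|z'-z|$ steps of length at most
$1$, and take $\lambda:=\ln C_\ell$.
\end{proof}

\section{Lower spreading in nearby directions}\label{s:lower}

\begin{prop}[Advance of half-spaces]\label{prop:lower}
Let $n\in\Sph$, $0<c<c^*(n)$, $\mu\in(\theta,1)$ and $0<\delta\le1-\mu$. There are
$T,r>0$ such that, for all $m\in\Sph$ with $|m-n|\le r$, all $a\in\R$ and all
$t\ge T$,
\begin{equation}\label{advance}
S_t\big[\mu\one_{\{x\cdot m\le a\}}\big](y)\ge1-\delta\qquad
\text{if }y\cdot m\le a+ct .
\end{equation}
\end{prop}

\begin{proof}
Fix $c'\in(c,c^*(n))$ and put $g:=\mu\one_{\{x\cdot n\le0\}}$. By
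Theorem~\ref{th:W}, used with a speed between $c'$ and $c^*(n)$, there is
$T\ge(d+2)/(c'-c)$ such that
\[
S_tg(y)\ge1-\frac\delta2\qquad\text{if }t\ge T\text{ and }|y-c'tn|\le d .
\]
With $\omega=\omega(1)$, choose $r>0$ so small that
\[
2c'Tr\le1,\qquad \exp\Big(1+2\omega T+2c'T+d-\frac1r\Big)\le\frac\delta2 .
\]

Let $t\in[T,2T]$, $|m-n|\le r$, $y\cdot m\le a+ct$, and
$h:=\mu\one_{\{x\cdot m\le a\}}$. Statement \eqref{advance} is unchanged if
$(y,a)$ is replaced by $(y-k,a-k\cdot m)$ with $k\in\Lambda$. So we may assume
that $|y-c'tn|\le d$. Since $n\cdot m\ge1-r$,
\[
a\ge y\cdot m-ct\ge(c'-c)t-c'tr-d\ge1 .
\]
If $|x|\le1/r$ and $x\cdot n\le0$, then $x\cdot m\le1\le a$. Thus $g\le h$ on the
ball $\{|x|\le1/r\}$, and therefore $g(x)\le h(x)+e^{|y|-1/r}e^{|x-y|}$ for all
$x$. As $|y|\le2c'T+d$, Lemma~\ref{lem:local} gives
$S_th(y)\ge S_tg(y)-\delta/2\ge1-\delta$.

This proves \eqref{advance} for $t\in[T,2T]$ and every $a$. Because
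$1-\delta\ge\mu$, the solution at such a time lies above
$\mu\one_{\{x\cdot m\le a+ct\}}$, so the estimate can be iterated. Every $t\ge T$
is a finite sum of numbers in $[T,2T]$, and the proof is complete.
\end{proof}

\section{Upper spreading in nearby directions}\label{s:upper}

Fix $n$, and let $U$ be the profile of a front with direction $n$ and speed
$c=c^*(n)$. We tilt this one profile to a direction $m\in\Sph$ by setting
\[
V_{m,a}(x):=U(x\cdot m-a,x),\qquad a\in\R .
\]
This function is increasing in $a$. The point of the next proof is that the
error caused by tilting is proportional to the local slope of $U$, however small
that slope is. A small shift therefore absorbs it, even far ahead of the front,
where $0$ may be unstable.

\begin{prop}[Tilted fronts]\label{prop:upper}
There is $K>0$ such that, if $K|m-n|\le1$, then
\[
S_tV_{m,a}\le V_{m,\;a+1+(c+K|m-n|)t}\qquad\text{for all }a\in\R,\ t\ge0 .
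\]
The constant $K$ depends only on \eqref{eq} and on positive lower and upper bounds
for $c$.
\end{prop}

\begin{proof}
Put $\eta:=|m-n|$. It is enough to show that
\begin{equation}\label{step}
S_tV_{m,a}\le V_{m,\;a+ct+K\eta}\qquad\text{for all }a\in\R,\ t\in[0,1].
\end{equation}
Indeed, for general $t$, applying \eqref{step} $\lceil t\rceil$ times gives the
shift $ct+K\eta\lceil t\rceil\le1+(c+K\eta)t$.

Fix $t\in[0,1]$ and $y\in\R^N$, and let $z:=y\cdot m-a$. We compare
\[
g(x):=V_{m,a}(x)=U\big(z+(x-y)\cdot m,x\big)\qquad\text{and}\qquad
h(x):=U\big(z+(x-y)\cdot n,x\big).
\]
The function $h$ is the true front at some time, so $S_th(y)=U(z-ct,y)$. The
first arguments of $U$ in $g$ and $h$ differ by at most $\eta|x-y|$, and both lie
within $|x-y|$ of $z$. By the mean value theorem and Lemma~\ref{lem:slope},
\[
g(x)-h(x)\le\eta|x-y|\,e^{\lambda(1+|x-y|)}\,W(z,y)
\le\eta\,e^{\lambda}\,W(z,y)\,e^{(\lambda+1)|x-y|}.
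\]
With $C:=e^{2\lambda+1+\omega(\lambda+1)}$, Lemma~\ref{lem:local} yields
\begin{equation}\label{error}
S_tg(y)\le U(z-ct,y)+C\eta\,W(z,y).
\end{equation}
By Lemma~\ref{lem:slope} again, $W(\zeta,y)\ge e^{-\lambda(c+2)}W(z,y)$ for
$\zeta\in[z-c-1,z]$. Take $K:=Ce^{\lambda(c+2)}$. If $K\eta\le1$, then
\begin{equation}\label{gain}
U(z-ct-K\eta,y)-U(z-ct,y)=\int_{z-ct-K\eta}^{z-ct}W(\zeta,y)\,d\zeta
\ge C\eta\,W(z,y).
\end{equation}
Together, \eqref{error} and \eqref{gain} give $S_tg(y)\le U(z-ct-K\eta,y)$, which
is \eqref{step} at the point $y$.
\end{proof}

\section{Uniform spreading and continuity of the speed}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The assumptions imply $\mu<1$ and $0\le u_m\le1$ for all $m$. We may assume that
$\delta<\min\{1-\mu,1/2\}$. We claim that for each $n\in\Sph$ there are
$r_n,\tau_n>0$ such that, for $|m-n|\le r_n$ and $t\ge\tau_n$,
\begin{equation}\label{near}
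\begin{aligned}
u_m(t,x)&\ge1-\delta&&\text{if }x\cdot m\le(c^*(n)-\alpha)t,\\
u_m(t,x)&\le\delta&&\text{if }x\cdot m\ge(c^*(n)+\alpha)t.
\end{aligned}
\end{equation}
The first line follows from Proposition~\ref{prop:lower}, with $a=-R$ and a
positive $c\in(c^*(n)-\alpha,c^*(n))$. For the second, let $U$ and $K$ be as in
Section~\ref{s:upper}. The data are uniformly less than $1$ and vanish for
$x\cdot m\ge R$, while $U(-\infty,\cdot)=1$. Hence there is $a$, independent of
$m$, with $u_{0,m}\le V_{m,a}$. If $Kr_n\le\min\{1,\alpha/2\}$,
Proposition~\ref{prop:upper} gives
\[
u_m(t,x)\le U\Big(\frac{\alpha t}2-a-1,\,x\Big)\qquad
\text{for }x\cdot m\ge(c^*(n)+\alpha)t .
\]
The right-hand side tends to $0$ uniformly in $x$, and the claim is proved.

Let $|m-n|\le r_n$. For large $t$, the function $u_m$ satisfies \eqref{near} as
written. It also satisfies \eqref{near} with $c^*(m)$ in place of $c^*(n)$, by the
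claim centred at $m$. Since $\delta<1/2$, the regions where $u_m\ge1-\delta$ and
where $u_m\le\delta$ are disjoint. Consequently
\begin{equation}\label{cont}
|c^*(m)-c^*(n)|\le2\alpha\qquad\text{if }|m-n|\le r_n .
\end{equation}
By \eqref{near} and \eqref{cont}, properties \eqref{low} and \eqref{up} hold with
$3\alpha$ in place of $\alpha$, for all directions within $r_n$ of $n$ and all
$t\ge\tau_n$. Cover $\Sph$ by finitely many of these neighbourhoods, and let
$\tau$ be the largest of the corresponding $\tau_n$. As $\alpha$ is arbitrary,
the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
Apply the preceding proof to $u_{0,m}=\mu\one_{\{x\cdot m\le0\}}$, with
$\mu\in(\theta,1)$. By \eqref{cont}, $c^*$ is continuous, so it lies between two
positive constants. The constant $K$ of Proposition~\ref{prop:upper} can
therefore be chosen independent of $n$.

Let $K|m-n|\le1$. By that proposition, $u_m(t,ctm)\to0$ for every
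$c>c^*(n)+K|m-n|$. By Theorem~\ref{th:W}, $u_m(t,ctm)\to1$ for every $c<c^*(m)$.
Hence $c^*(m)\le c^*(n)+K|m-n|$, and the same holds with $m$ and $n$ exchanged.
If instead $K|m-n|>1$, then $|c^*(m)-c^*(n)|\le K(\max c^*)|m-n|$.
\end{proof}

\section{Spreading in a fixed direction: the ignition case}\label{s:ignition}

This section only supports the citation of Theorem~\ref{th:W}. The argument
originates with Fife and McLeod \cite{FM}, and it is outlined in
\cite[Section~2.1]{AG}.

\begin{proof}[Proof of Theorem~\ref{th:W} for ignition nonlinearities]
Extend $f$ by $0$ for $u<0$. Let $U$ be the profile with direction $n$ and speed
$c^*(n)$, and fix $c'\in(c,c^*(n))$. For $0<\delta<\rho/2$ and $Z\in\R$, the
function $v(t,x):=U(x\cdot n-c't+Z,x)-\delta$ satisfies
\[
\partial_tv-\LL v-f(x,v)=-(c^*(n)-c')W+f(x,U)-f(x,U-\delta).
\]
Where $U\le\theta$ or $U\ge1-\rho/2$, we have $f(x,U)\le f(x,U-\delta)$.
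Elsewhere the first argument of $U$ stays in a compact interval independent of
$\delta$ and $Z$. There $W$ is bounded below by a positive constant, by
Lemma~\ref{lem:slope}, while $f(x,U)-f(x,U-\delta)\le M\delta$. So $v$ is a
subsolution for all small $\delta$ and all $Z$.

Since $f\ge0$, the solution $S_t\mu$ with constant datum $\mu$ is nondecreasing
in $t$, and it converges uniformly to a periodic steady state $p$ with
$\mu\le p\le1$. As $\LL p\le0$, the strong maximum principle makes $p$ constant.
Then $f(\cdot,p)\equiv0$ and $p>\theta$, so $p=1$. Choose $T$ with
$S_T\mu\ge1-\delta/2$.

Let $g:=\mu\one_{\{x\cdot n\le0\}}$. For all $x$ and $y$ we have
$\mu\le g(x)+e^{y\cdot n}e^{|x-y|}$. By Lemma~\ref{lem:local},
$S_Tg(y)\ge1-\delta$ when $y\cdot n$ is sufficiently negative. Hence
$S_Tg\ge v(0,\cdot)$ for $Z$ large, and $S_{T+t}g\ge v(t,\cdot)$ for all $t\ge0$.
Since $c<c'$, it follows that
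$\liminf_{t\to+\infty}\inf_{y\cdot n\le ct}S_tg(y)\ge1-\delta$. Let $\delta\to0$.
\end{proof}

\end{document}
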